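\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,theorem,amsmath,amssymb,mathrsfs}
\usepackage[height=22.5cm,width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\parag}[1]{\paragraph{\sc #1.}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Higher Bernstein Polynomials and Multiple Poles:\\ the Case of an Arbitrary Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
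\maketitle

\parag{Abstract}
Barlet has related the poles in $-\alpha-\N$ of
$$\frac{1}{\Gamma(\lambda)}\int_{\C^{n+1}}|f|^{2\lambda}\bar f^{-h}\rho\,\omega\wedge\bar\omega'$$
to the higher Bernstein polynomials of the fresco generated by $\omega$, when the singularity of $f$ is isolated for the eigenvalue $\exp(2i\pi\alpha)$. We remove this hypothesis. For any germ $f$ and any cut-off $\rho$, every root $-\alpha-m$ of the $p$-th Bernstein polynomial is a pole of order at least $p$, for $h=n-m$ and some $\omega'$. The converse is false for this fresco. It becomes true, and gives the exact maximal order at each point, when the cycles of integration are allowed to have a boundary on a generic member of an explicit family of hypersurfaces. We also characterize the poles which no choice of $\rho$ can remove. Finally, Barlet's hypothesis holds if and only if the cycles without boundary give all the orders.

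\parag{AMS classification} 32S25; 32S40; 32C38.

\parag{Key words} Fresco; Higher Bernstein Polynomials; Non Isolated Singularity; Relative Period; Nearby Cycles; Hermitian Duality.

\tableofcontents

\section{Introduction}

\subsection{The aim of this article}

Let $f:(\C^{n+1},0)\to(\C,0)$, with $n\geq1$, be a non zero holomorphic germ. Let $X$ be a small closed ball centered at $0$, and put $Y:=f^{-1}(0)$ and $X_s:=X\cap f^{-1}(s)$. Functions, forms and sheaves on $X$ are always defined in a neighborhood of $X$. A {\bf cut-off} is a complex valued $\mathscr C^\infty$ function $\rho$, equal to $1$ near $0$, with compact support in the interior of $X$. For $\omega,\omega'\in\Omega^{n+1}(X)$ and $h\in\mathbb Z$ we study the meromorphic extension of
\begin{equation}\label{F}
F^{\omega,\omega'}_{h,\rho}(\lambda):=\frac{1}{\Gamma(\lambda)}\int_X|f|^{2\lambda}\bar f^{-h}\rho\,\omega\wedge\bar\omega'.
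\end{equation}

Let $\alpha\in\,]0,1]\cap\mathbb Q$. In \cite{B25} Barlet takes $f$ reduced and makes the hypothesis $H(\alpha,1)$: at no point of $Y\setminus\{0\}$ is $\exp(2i\pi\alpha)$ an eigenvalue of the monodromy on the reduced cohomology of the Milnor fiber. Equivalently (\cite{B25}, Section 4.2), the polar parts in $-\alpha-\N$ of all the distributions $|f|^{2\lambda}\bar f^{-h}/\Gamma(\lambda)$ are supported by $\{0\}$. We use this second form, and we allow $f$ to be non reduced.

Let $\F_\omega$ be the fresco generated by $\omega$ in the Brieskorn module $H^{n+1}_0$, and let $d$ be the nilpotent order of its $[\alpha]$-primitive quotient $\F_\omega^{[\alpha]}$. Under $H(\alpha,1)$, the main theorem of \cite{B25} (Theorem 1.2.1) says that $d$ is the highest order of a pole of \eqref{F} in $-\alpha-\N$. Theorems 1.2.4 and 1.2.5 of {\it loc.\ cit.}\ add that, in $-\alpha-\N$, the biggest root of $B^d_{\F_\omega}$ is a pole of order $d$, and that the biggest pole of order $\geq p$ is a root of $B^{p+j}_{\F_\omega}$ for some $j\geq0$.

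Our aim is to treat an arbitrary $f$. Two difficulties appear. The polar parts now depend on $\rho$, and there are poles for which no vanishing period accounts, as in the interaction of strata of \cite{B91}. We show that both phenomena are governed by the periods of $\omega$ on chains with boundary.

For arbitrary $f$ it is known since \cite{B84a,B84b} that Jordan blocks of the monodromy produce multiple poles of $|f|^{2\lambda}$. Sabbah \cite{S02} extended this by means of Kashiwara's hermitian duality \cite{K86}. More recently Davis, L\H{o}rincz and Yang \cite{DLY} described the $V$-filtration in terms of poles, and L\H{o}rincz and Yang \cite{LY} found the orders of all but finitely many poles of $|f|^{2\lambda}$. These results allow arbitrary test forms and do not involve the periods of a given $\omega$. We use the same duality on the $\D$-module of nearby cycles. The new step is Theorem \ref{key}, which determines the sections of this module whose relative periods all vanish.

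\subsection{The main results}

Let $q$ be a generic quadratic form and $c\neq0$ a small constant. For $t=(t_0,\dots,t_{n+1})$ in a small polydisc $\Theta$ centered at $0$, put
$$\ell_t(x):=t_0+t_1x_1+\dots+t_{n+1}x_{n+1},\qquad Z_t:=\{q=c\,e^{\ell_t}\}.$$
These choices are made precise in Section 2.1 and do not depend on $\omega$. Fix a small $s_0>0$. A class $\gamma\in H_n(X_{s_0},X_{s_0}\cap Z_0;\C)$ extends to a multivalued horizontal family $\gamma_{s,t}$, and the {\bf relative period} has a convergent expansion
\begin{equation}\label{exp}
I_\gamma(\omega;s,t):=\int_{\gamma_{s,t}}\omega/df=\sum_{\beta>0,\ j\geq0}C_{\beta,j}(\gamma,t)\,s^{\beta-1}(\log s)^j .
\end{equation}
We call $\gamma$ {\bf absolute} when it comes from $H_n(X_{s_0};\C)$. Then \eqref{exp} is a usual vanishing period, independent of $t$. These periods generate $\F_\omega$. In the same way all the periods \eqref{exp}, taken modulo $\C\{s\}$ with $t$ fixed, generate a fresco $\F_{\omega,t}$ (see Section 2.2).

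We always write $\beta=\alpha+m$ with $\alpha\in\,]0,1]\cap\mathbb Q$ and $m\in\N$. We put $\eta:=1$ if $\alpha=1$ and $\eta:=0$ otherwise. Define
\begin{align*}
d_\beta(\omega)&:=\min\{p\in\N : C_{\beta,j}(\gamma,0)=0\text{ for all }j\geq p\text{ and all absolute }\gamma\},\\
d_\beta(\omega,t)&:=\min\{p\in\N : C_{\beta,j}(\gamma,t)=0\text{ for all }j\geq p+\eta\text{ and all }\gamma\},\\
\mu_\beta(\omega,\rho)&:=\max_{\omega',h}\ \big(\text{order of the pole of }F^{\omega,\omega'}_{h,\rho}\text{ at }-\beta\big),
\end{align*}
the order being $0$ when there is no pole. In the four statements below $f$ is arbitrary and $p\geq1$.

\begin{thm}\label{A}
Assume $d_\beta(\omega)\geq p$, which is the case whenever $-\beta$ is a root of $B^p_{\F_\omega}$. Then for every cut-off $\rho$ there is a monomial form $\omega'$ such that $F^{\omega,\omega'}_{n-m,\rho}$ has a pole of order at least $p$ at $-\beta$.
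\end{thm}

The converse fails for $\F_\omega$ (Example 1). With $\F_{\omega,t}$ both directions hold, at each point.

\begin{thm}\label{B}
For every $\omega$ and every $\beta$,
$$\max_\rho\ \mu_\beta(\omega,\rho)=\max_{t\in\Theta}\ d_\beta(\omega,t).$$
The left maximum is reached with $0\leq\rho\leq1$, $h=n-m$ and a monomial $\omega'$.

Moreover, given $\omega$, the following holds for $t$ outside a proper analytic subset of $\Theta$ and for all $\alpha$ and $p$. Some $F^{\omega,\omega'}_{h,\rho}$ has a pole of order $\geq p$ in $-\alpha-\N$ if and only if $\F_{\omega,t}^{[\alpha]}$ has nilpotent order $\geq p$. The biggest such pole is then the biggest root of $B^p_{\F_{\omega,t}}$ in $-\alpha-\N$.
\end{thm}

So a pole occurs for some $\rho$ when a suitable coefficient in \eqref{exp} is not identically zero. The next result says when it occurs for all $\rho$.

\begin{thm}\label{Cst}
We have $\mu_\beta(\omega,\rho)\geq p$ for every cut-off $\rho$ if and only if, for some $\gamma$, the function $t\mapsto C_{\beta,\,p-1+\eta}(\gamma,t)$ is a non zero constant.
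\end{thm}

The last statement contains the three theorems of \cite{B25} quoted above, with $j=0$ in the third one.

\begin{thm}\label{H}
The hypothesis $H(\alpha,1)$ holds if and only if $\mu_\beta(\omega,\rho)=d_\beta(\omega)$ for all $\omega$, all $\rho$ and all $\beta\in\alpha+\N$. In this case, for each $p$ up to the nilpotent order of $\F_\omega^{[\alpha]}$, the biggest pole of order $\geq p$ in $-\alpha-\N$ is the biggest root of $B^p_{\F_\omega}$ in $-\alpha-\N$.
\end{thm}

The value $h=n-m$ already appears, under $H(\alpha,1)$, in a remark of \cite{B25}, Section 4.4. It cannot be lowered in general (Example 3), and we do not determine the orders for smaller $h$. The four theorems are proved in Section 4.2.

\section{Asymptotics and relative frescos}

\subsection{The relative periods}

Choose near $0$ a Whitney stratification which satisfies Thom's condition $a_f$ and has $\{0\}$ and the complement of $Y$ among its strata. Let $\Lambda$ be the union of the conormal bundles of the strata. Choose $q$ such that $dq(x)\notin\Lambda$ for $x\neq0$ near $0$. Almost every $q$ has this property. Indeed $q\mapsto dq(x)$ is onto for $x\neq0$, so by Sard's theorem the analytic set $\{x: dq(x)\in\Lambda\}$ has dimension $0$ for almost every $q$.

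We take $X$, and then $c$, so small that $X$ is a Milnor ball and $X\cap Z_0$ a Milnor fiber of $q$ on this stratified space. In particular the spheres of center $0$ contained in $X$ are transverse to the strata, and $Z_0$ is transverse to the strata and to their traces on $\partial X$. We also ask that the Bernstein identity of $f$ at $0$, and a \L ojasiewicz inequality $|df|\geq|f|^\theta$ with $\theta<1$, hold on $X$.

By $a_f$ and compactness, transversality passes from the strata in $Y$ to the neighboring fibers of $f$. So there are a disc $D$ and a polydisc $\Theta$ with the following property. For $(s,t)\in D^*\times\Theta$, the fiber $f^{-1}(s)$ is transverse to $Z_t$, and both $f^{-1}(s)$ and $f^{-1}(s)\cap Z_t$ are transverse to $\partial X$ and to the nearby spheres. By Ehresmann's theorem the pairs $(X_s,X_s\cap Z_t)$ form a locally trivial family, whose homology does not change when the ball is slightly enlarged. We take $s_0\in D$ and denote by $\mathscr T$ the monodromy around $s=0$.

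Near $Z_t$ we use the equation $\varphi_t:=\log(q/c)-\ell_t$. We put $x_0:=1$.

\begin{lemma}\label{periods}
The period $I_\gamma$ has a convergent expansion \eqref{exp}, with $j$ bounded and $\beta$ in finitely many classes of $\mathbb Q/\mathbb Z$. The expansion may be differentiated termwise in $t$. Each $C_{\beta,j}(\gamma,\cdot)\in\OO(\Theta)$ depends continuously on $\omega$, for the uniform convergence on $X$. Moreover
\begin{equation}\label{der}
\frac{\partial I_\gamma}{\partial t_i}=\int_{\partial\gamma_{s,t}}x_i\,(\omega/df)/d\varphi_t\qquad(0\leq i\leq n+1).
\end{equation}
\end{lemma}

\parag{Proof} The form $\omega/df$ is closed on $X_s$ and induces $0$ on $X_s\cap Z_t$, so the period is well defined. Its holomorphy and \eqref{der} are Leray's derivation formulas \cite{Le}: move the chain by a vector field $\xi$ trivializing the family, and apply Cartan's formula. When only $t_i$ moves, $\xi f=0$, and $\xi\varphi_t=x_i$ on $Z_t$.

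By the monodromy theorem for $f$ and $f|_{Z_0}$, the operator $\mathscr T$ is quasi-unipotent. So $I_\gamma$ is a finite sum $\sum s^{\alpha-1}(\log s)^jg_{\alpha,j}(s,t)$ with $g_{\alpha,j}\in\OO(D^*\times\Theta)$. Each $s^{\alpha-1}g_{\alpha,j}$ is a combination of periods of $\omega$, whose coefficients are polynomials in $\log s$ independent of $\omega$. Cauchy's formula then gives the continuity in $\omega$.

Fix $t$. By Hardt's theorem our family of pairs is subanalytically trivial over each cell of a finite partition of a smaller disc. So, for $s$ in a sector, the classes $\gamma_{s,t}$ have representatives of bounded volume, and $I_\gamma=O(|s|^{-\theta})$. Hence $g_{\alpha,j}=o(|s|^{-1})$ for each $t$, and $g_{\alpha,j}$ is holomorphic on $D\times\Theta$.\fin

\subsection{Higher Bernstein polynomials}

Let $\Xi$ be the free $\C\{s\}$-module with basis $s^{\alpha-1}(\log s)^j$, where $j$ is bounded and $\alpha$ lies in a finite set containing $1$. The operator $a$ is the product by $s$, and $b$ is the primitive vanishing at $0$. Let $W$ be $\Xi\otimes V$ or $(\Xi/\C\{s\})\otimes V$, with $V$ finite dimensional. An element $y\in W$ generates the {\bf fresco} $\C\{\{b\}\}[a]\,y$.

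The periods on $H_n(X_{s_0})$ form an element of $\Xi\otimes H^n(X_{s_0})$, and $\F_\omega$ is the fresco it generates. For reduced $f$ this agrees with the definition inside $H_0^{n+1}$, on which the period map is injective (\cite{B25}, Theorem 4.1.2).\footnote{We keep the holomorphic part of the absolute periods: for $f=x_1x_2$ the period of $dx_1\wedge dx_2$ is a non zero constant.} The relative periods give an element of $(\Xi/\C\{s\})\otimes H^n(X_{s_0},X_{s_0}\cap Z_0)$, which generates $\F_{\omega,t}$.

Let $N$ be the derivation with respect to $\log s$. It commutes with $a$ and $b$. Write $y_\beta$ for the part of $y$ in $s^{\beta-1}\C[\log s]\otimes V$. On such parts $b^{-1}a=\beta+N$. Let $d_\beta(y)$ be the least $p$ with $N^py_\beta=0$. For the two elements above this is $d_\beta(\omega)$ and $d_\beta(\omega,t)$ respectively.

In these terms the definitions of \cite{B25}, Section 2, read as follows. Let $\F$ be generated by $y$ and let $E$ be its saturation by $b^{-1}a$, a $\C\{s\}$-sub-module of $W$. The semi-simple filtration is $S_p(E)=E\cap\ker N^p$. The polynomial $B^p_\F$ is the minimal polynomial of $-b^{-1}a$ on $Q/bQ$, where $Q:=S_p(E)/S_{p-1}(E)$. The nilpotent order of $\F^{[\alpha]}$ is the maximum of the $d_\beta(y)$ for $\beta\in\alpha+\N$.

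\begin{lemma}\label{roots}
If $B^p_\F(-\beta)=0$ then $d_\beta(y)\geq p$. If $\beta$ is the smallest element of $\alpha+\N$ with $d_\beta(y)\geq p$, then $B^p_\F(-\beta)=0$.
\end{lemma}

\parag{Proof} A $\C\{s\}$-sub-module of $W$ stable by $b^{-1}a$ contains an element if and only if it contains all its parts. To see this, apply the spectral projectors of $b^{-1}a$ in $W/s^kW$ and then Krull's intersection theorem. Let $E_\beta$ be the space of parts of index $\beta$ of elements of $E$, with $E_\beta=0$ for $\beta\leq0$. Since $b=a(\beta+N)^{-1}$ on $E_\beta$, we have
$$E_\beta=aE_{\beta-1}+\C[N]y_\beta .$$
The map $N^{p-1}$ identifies $Q$ with $N^{p-1}E\cap\ker N$. So $Q/bQ=\bigoplus Q_\beta/aQ_{\beta-1}$, where $Q_\beta:=N^{p-1}E_\beta\cap\ker N$, and $-\beta$ is a root exactly when $Q_\beta\neq aQ_{\beta-1}$.

If $N^{p-1}y_\beta=0$ then $N^{p-1}E_\beta=aN^{p-1}E_{\beta-1}$, and $Q_\beta=aQ_{\beta-1}$ because $a$ is injective. In the situation of the second assertion, $N^{p-1}E_{\beta-1}=0$ and $N^{p-1}E_\beta\neq0$. So $Q_{\beta-1}=0$ and $Q_\beta\neq0$.\fin

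\section{The module of nearby cycles}

\subsection{Some known facts}

Fix $\beta=\alpha+m$. Put $\eps:=\lambda+\beta$, let $R$ be the local ring of $\C[\lambda]$ at $-\beta$, and let $\D_R:=\D\otimes R$. For an integer $k\geq\beta$ define
$$\M:=(\OO[1/f]\otimes R)f^\lambda,\qquad\LL:=\D_Rf^{\lambda+k},\qquad\Psi:=\M/\LL .$$
This description of the nearby cycles goes back to Beilinson \cite{Be}. We write $[w]$ for the class of $w$ in $\Psi$. For a $\D$-module $M$ we put $\DR(M):=\Omega^\bullet\otimes M$, in degrees $0$ to $n+1$, and $\partial M(X):=\sum_i\partial_iM(X)$, where $\partial_i:=\partial/\partial x_i$. A general reference for $\D$-modules is \cite{HTT}.

\begin{enumerate}
\item The roots of the $b$-function of $f$ lie in $]-n-1,0[$ (\cite{K76}; \cite{Sa94}, Theorem 0.4). So the Bernstein identity shows that $\LL$ does not depend on $k$, that $\M=\D_Rf^{\lambda+m-n}$, and that $\eps^r\Psi=0$ for some $r$.

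\item Each $\M/\eps^j\M$ is a regular meromorphic connection. So $\Psi$ is regular holonomic, with support in $Y$. The characteristic variety of $\D[\lambda]f^\lambda$ is the closure of the set of multiples of the $df(x)$ \cite{K76}. By $a_f$, that of $\Psi$ lies in $\Lambda$. Hence, for each coherent sub-quotient $M$ of $\Psi$, the perverse sheaf $\DR(M)[n+1]$ is constructible for our stratification. As $X$ is a stratified cone, if $M$ vanishes on a punctured neighborhood of $0$, it vanishes on $X\setminus\{0\}$.

\item All these sheaves are filtered unions of coherent $\OO$-modules, so Cartan's Theorem B applies to them on the Stein compact set $X$. In particular $\Psi(X)=\M(X)/\LL(X)$, $\LL(X)=\D_R(X)f^{\lambda+k}$, and $(\D u)(X)=\D(X)u$ for $u\in\Psi(X)$.

\item Let $\Psi^0\subset\Psi(X)$ be the space of sections supported by $\{0\}$, and put
$$K:=\sum_i\partial_i\Psi^0 .$$
Both spaces are stable by $\eps$. By Kashiwara's equivalence, each element of $\Psi^0$ is congruent modulo $K$ to a section killed by $x_1,\dots,x_{n+1}$.
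\end{enumerate}

We shall see that $K$ is the kernel of the relative periods (Theorem \ref{key}) and also the kernel of the polar parts of the integrals \eqref{F} (Proposition \ref{polar}).

\subsection{The use of the boundary}

For $w=g(x,\lambda)f^\lambda\in\M(X)$, the Mellin transform
$$G_{\gamma,t}(w):=\int_0^{s_0}s^\lambda\,I_\gamma(g\,dx;s,t)\,ds$$
converges for $\Re\lambda\gg0$ and extends meromorphically, by Lemma \ref{periods}. Let $\kappa_{\gamma,t}(w)$ be its residue at $-\beta$. For $\omega=g\,dx$ with $g\in\OO(X)$ we have
\begin{equation}\label{coef}
\kappa_{\gamma,t}(\eps^jgf^\lambda)=(-1)^jj!\,C_{\beta,j}(\gamma,t).
\end{equation}
In this subsection $\gamma$ is fixed and omitted. Let $J_t$ be the linear form $\partial\kappa_t/\partial t_0$ on $\M(X)$.

\begin{lemma}\label{calc}
Put $\psi_{i,t}:=c^{-1}e^{-\ell_t}\partial_iq-t_i$. For $w\in\M(X)$ and $1\leq i\leq n+1$ we have:
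\begin{enumerate}[(a)]
\item $\partial\kappa_t(w)/\partial t_i=J_t(x_iw)$;
\item $J_t(qw)=J_t(c\,e^{\ell_t}w)$;
\item $\kappa_t(\partial_iw)=J_t(\psi_{i,t}w)$;
\item on the axis $t=(\tau,0,\dots,0)$, $\ J_t(w)=\kappa_t(\Delta w)$, where $\Delta:=\frac12\sum_i\partial_ix_i$.
\end{enumerate}
\end{lemma}

\parag{Proof} Points (a) and (b) follow from \eqref{der}. For (c), note that $G_t(\partial_iw)$ is the integral of $d(w\,\iota_{\partial_i}dx)$ on the chain swept out by the $\gamma_{s,t}$ for $0<s\leq s_0$. Apply Stokes' formula with $\Re\lambda\gg0$. The end $s=0$ gives nothing, and the end $s=s_0$ gives a function holomorphic at $-\beta$. The rest of the boundary lies in $Z_t$, where $\iota_{\partial_i}dx=(\partial_i\varphi_t)\,dx/d\varphi_t$ and $\partial_i\varphi_t=\psi_{i,t}$. By \eqref{der} its residue is $J_t(\psi_{i,t}w)$. Finally (d) follows from (b), (c) and $\sum x_i\partial_iq=2q$.\fin

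\begin{cor}\label{factor}
Each $\kappa_t$ vanishes on $\LL(X)$. The induced form on $\Psi(X)$ vanishes on $K$. If $\gamma$ is absolute, it vanishes on $\partial\Psi(X)$.
\end{cor}

\parag{Proof} Consider the set of $w$ such that $\kappa_t(gw)=0$ for all $g\in\OO(X)$ and all $t$. It contains $Rf^{\lambda+k}$ for $k\geq\beta$, because the exponents in \eqref{exp} are positive. For $w$ in this set all the $J_t(gw)$ vanish, so
$$\kappa_t(g\,\partial_iw)=J_t(\psi_{i,t}gw)-\kappa_t((\partial_ig)w)=0 .$$
The set is therefore a $\D(X)$-module, and it contains $\LL(X)$.

An element of $\Psi^0$ is killed by a power of $q$. So $J_t$ vanishes on $\Psi^0$ by (b), and $\kappa_t$ vanishes on $K$ by (c). If $\gamma$ is absolute then $J_t=0$, and (c) gives the last assertion.\fin

The next proposition is the reason for the exponential in the equation of $Z_t$.

\begin{prop}\label{constant}
Let $u\in\Psi(X)$ and $M:=\D u$. Then $\kappa_t(u)$ is independent of $t$ if and only if $\kappa_0$ vanishes on $\partial M(X)$.
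\end{prop}

\parag{Proof} By (a) and (d), each partial derivative of order $k\geq1$ of $\kappa_t(u)$ at $t=0$ has the form $\kappa_0(\Delta^kx^\nu u)$. So the condition is sufficient.

Conversely, assume that $\kappa_t(u)$ is constant. Write $\kappa_\tau$ and $J_\tau$ for the forms on the axis. By (a), the derivative of order $|\nu|$ of $\tau\mapsto J_\tau(x^\nu u)$ is a derivative of order $|\nu|+1$ of $\kappa_t(u)$, so it is zero. Hence $J_\tau(Pu)$ is a polynomial in $\tau$ for each $P\in\C[x]$. But (b) gives
$$J_\tau(qPu)=c\,e^\tau J_\tau(Pu),$$
and two polynomials can satisfy this relation only if they are zero. Polynomials are dense in $\OO(X)$, so by Lemma \ref{periods} the section $u$ belongs to
$$A:=\{u'\in\Psi(X): J_\tau(gu')=0\text{ for all }g\in\OO(X)\text{ and all }\tau\}.$$
For $u'\in A$, point (c) gives $\kappa_\tau(\partial_i(gu'))=0$ for all $\tau$. Differentiating in $\tau$ we get $J_\tau(\partial_i(gu'))=0$, and so $\partial_iu'\in A$. Thus $A$ contains $\D(X)u=M(X)$, and we have just seen that $\kappa_0(\partial_iA)=0$.\fin

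\subsection{The kernel of the periods}

Let $Z$ be $Z_0$ or the empty set. For a $\D$-module $M$ put
$$\DR(M,Z):=\ker\big(\Omega^\bullet\otimes M\to\Omega_Z^\bullet\otimes M\big),\qquad T(M,Z):=\mathbb H^{n+1}(X,\DR(M,Z)).$$
If $M$ is a coherent sub-quotient of $\Psi$, Theorem B shows that $T(M,Z)$ is a quotient of $M(X)$, by $u\mapsto u\,dx$. In particular $T(M):=T(M,\emptyset)$ is $M(X)/\partial M(X)$. The use of a relative cohomology group as an exact functor, in point (ii) below, is a local form of an idea of Beilinson \cite{Be}.

We pair distributions with test functions by means of $dx\wedge d\bar x$, and $\delta$ is the Dirac mass at $0$.

\begin{prop}\label{exact}
Let $M$ be a coherent sub-module of $\Psi$.
\begin{enumerate}[(i)]
\item The map $\phi\mapsto\langle\phi(\cdot),1\rangle$ is an isomorphism from $\Hom_\D(M,\D\delta)$ to the dual of $T(M)$.
\item The map $T(M,Z_0)\to T(\Psi,Z_0)$ is injective.
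\item If $T(M,Z_0)\to T(M)$ is injective, then $M$ is supported by $\{0\}$.
\end{enumerate}
\end{prop}

\parag{Proof} Put $P:=\DR(M)[n+1]$. As $X$ is a stratified cone, $T(M)=\mathcal H^0(P)_0$. The dual of this space is $\Hom(P,\C_{\{0\}})$, and (i) follows from the Riemann--Hilbert correspondence.

The hypersurface $Z_0$ is non characteristic for $M$. So, by the Cauchy--Kovalevskaya--Kashiwara theorem (\cite{HTT}, Section 4.3), the restriction $\DR(M)|_{Z_0}\to\Omega^\bullet_{Z_0}\otimes M$ is a quasi-isomorphism. Since $X\cap Z_0$ is a Milnor fiber of $q$, we obtain
$$\mathbb H^{n+1+j}(X,\DR(M,Z_0))=\mathbb H^j(X,X\cap Z_0;P)=\mathcal H^j(\Phi_qP)_0,$$
where $\Phi_q$ is the vanishing cycle functor, shifted so as to preserve perversity. The support of $\Phi_qP$ lies in $\{x:dq(x)\in\Lambda\}=\{0\}$. So these groups vanish for $j\neq0$. The same holds for $\Psi/M$, and the long exact sequence gives (ii).

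By the index formula (\cite{Gi}, Proposition 7.7.1; \cite{S85}, Th\'eor\`eme 4.5), $\dim T(M,Z_0)$ is the intersection number at $(0,dq(0))$ of the graph of $dq$ with the characteristic cycle of $M$. Now $dq(0)=0$ and the cycle is conic. So each component which meets the fiber $T_0^*X$ contributes at least its multiplicity. On the other hand, by (i), $\dim T(M)$ is at most the multiplicity of the component $T^*_0X$. Under the hypothesis of (iii) there is thus no other component above $0$. We conclude by fact 2.\fin

\begin{prop}\label{derham}
Let $u\in\Psi(X)$ satisfy $\kappa_{\gamma,0}(u)=0$ for all $\gamma\in H_n(X_{s_0},X_{s_0}\cap Z)$. Then $u$ is zero in $T(\Psi,Z)$.
\end{prop}

\parag{Proof} Write $u=[w]$ with $w=g(x,\lambda)f^\lambda$, and take $t=0$ everywhere. Cauchy's formula and analytic continuation in $\lambda$ give
\begin{equation}\label{loop}
\int_{s_0}^{e^{2i\pi}s_0}s^\lambda I_\gamma(g\,dx;s)\,ds=e^{2i\pi\lambda}G_{\mathscr T\gamma}(w)-G_\gamma(w),
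\end{equation}
where the path is the circle $|s|=s_0$. The left side is holomorphic at $-\beta$. So for each $k\in\N$ the residue of $e^{-2i\pi k\lambda}G_\gamma(w)$ is $\kappa_{\mathscr T^k\gamma}(w)=0$. As $e^{-2i\pi\lambda}$ is a local coordinate, all the $G_\gamma(w)$ are holomorphic at $-\beta$.

Let $U$ be the intersection of $f^{-1}(D)$ with an open ball slightly bigger than $X$. Put $\mathcal E:=\M/\eps^r\M$, and let $L$ be its local system of horizontal sections on $U\setminus Y$. The de Rham complex of a regular meromorphic connection computes the cohomology of the complement of its polar divisor (\cite{De}, Chapter II). Applied on $U$ and on $Z\cap U$, this gives
$$\mathbb H^{n+1}(U,\DR(\mathcal E,Z))=H^{n+1}(U\setminus Y,(Z\cap U)\setminus Y;L).$$
We claim that $w\,dx$ is zero in this group, that is, that its integral on each relative cycle with coefficients in the dual system $L^*$ vanishes.

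The system $L^*$ has the multivalued basis $gf^\lambda\mapsto\Res_{-\beta}(\eps^{-j}g\,e^{\lambda\log f})$, $1\leq j\leq r$. The fiber of our pair over $s_0$ is a pair of Stein manifolds of dimensions $n$ and $n-1$, so it has no homology in degree $n+1$. By the Wang sequence, the classes of cycles then correspond to the sums $\tilde\gamma=\sum_{j=1}^r\eps^{-j}\gamma_j$, with $\gamma_j\in H_n(X_{s_0},X_{s_0}\cap Z)$, such that
$$\gamma':=(e^{2i\pi\lambda}\mathscr T-1)\tilde\gamma$$
is holomorphic at $-\beta$. The cycle is swept out by $\tilde\gamma$ above the circle and closed up by a chain in the fiber over $s_0$, on which $dx$ vanishes. By \eqref{loop}, extended linearly to such sums, the integral of $w\,dx$ is $\Res_{-\beta}G_{\gamma'}(w)$. This is zero, which proves the claim.

Now apply $\mathcal E\to\Psi$ and restrict to $X\cap Y\subset U$. Since $\Psi$ is supported by $Y$, we obtain $u=0$ in $T(\Psi,Z)$.\fin

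\begin{thm}\label{key}
A section $u\in\Psi(X)$ satisfies $\kappa_{\gamma,t}(u)=0$ for all $\gamma$ and all $t$ if and only if $u\in K$.
\end{thm}

\parag{Proof} One direction is Corollary \ref{factor}. Assume that all the $\kappa_{\gamma,t}(u)$ vanish, and put $M:=\D u$. By Proposition \ref{constant}, all the $\kappa_{\gamma,0}$ vanish on $\partial M(X)$. By Propositions \ref{derham} and \ref{exact} (ii), both $\partial M(X)$ and $u$ go to zero in $T(M,Z_0)$. The first fact says that $T(M,Z_0)\to T(M)$ is injective, so $M(X)\subset\Psi^0$ by Proposition \ref{exact} (iii). The second fact then gives $u\in\partial M(X)\subset K$.\fin

\section{Existence of poles}

\subsection{The hermitian pairing}

For sections $w,v$ of $\M$, the product $w\bar v$, where the conjugation fixes $\lambda$, extends to a meromorphic family of distributions. It is $\D$-linear in $w$ and $\overline\D$-linear in $\bar v$. If $w\in\LL$, write $w=Pf^{\lambda+k}$ with $k$ large: this shows that $w\bar v$ is holomorphic at $-\beta$. The same holds if $v\in\LL$. So
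$$S([w],[v]):=\Res_{-\beta}\,w\bar v$$
is a hermitian pairing on $\Psi$ with values in the sheaf $\mathfrak{Db}$ of distributions, and $S(\eps u,v)=S(u,\eps v)$.

Kashiwara's theorem \cite{K86} says that $M\mapsto M^\dagger:=\mathcal Hom_\D(M,\mathfrak{Db})$ is an exact anti-equivalence from regular holonomic $\D$-modules to regular holonomic $\overline\D$-modules. The following consequence is due to Sabbah \cite{S02} (see also \cite{DLY}). We include a proof adapted to our description of $\Psi$.

\begin{thm}\label{duality}
The map $\overline\Psi\to\Psi^\dagger$, $\bar v\mapsto S(\cdot,v)$, is an isomorphism. For a coherent sub-module $M\subset\Psi$, every $\D$-linear map $M\to\mathfrak{Db}$ on $X$ is of the form $S(\cdot,v)$ with $v\in\Psi(X)$.
\end{thm}

\parag{Proof} The module $\LL_0:=\LL/\eps\LL$ is a sub-quotient of $\M/\eps^{r+1}\M$, so it is regular holonomic. The value of $w\bar v$ at $-\beta$ defines a map
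$$\iota:\overline{\M/\eps\M}\longrightarrow\LL_0^\dagger,$$
which is bijective outside $Y$. So its cokernel is of $\bar f$-torsion. The action of $\bar f$ is bijective on the source, and it is injective on the target. Indeed, if $\bar f\phi=0$, then $\phi(f^{\lambda+k})$ is supported by $Y$, hence locally killed by some $f^j$, while $f^{\lambda+k+j}$ generates $\LL_0$. It follows that $\iota$ is onto.

If $w_0$ is a non zero germ of $\LL_0$, then $(\D w_0)^\dagger$ is a non zero quotient of $\LL_0^\dagger$. So some $\iota(\bar v)$ does not vanish on $w_0$.

Let $w$ be a germ of $\M$ with $S([w],\cdot)=0$. Replacing $v$ by $\eps^jv$, we see that every $w\bar v$ is holomorphic at $-\beta$. Let $k$ be minimal with $\eps^kw\in\LL$. If $k\geq1$, every $\eps^kw\bar v$ vanishes at $-\beta$, so $\eps^kw\in\eps\LL$, against the minimality. Hence $[w]=0$. By symmetry $\overline\Psi\to\Psi^\dagger$ is injective. It is bijective because the stalks have the same length.

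The map $\overline\Psi\to M^\dagger$ is then onto, with a coherent kernel. Fact 3 gives the last assertion.\fin

\begin{prop}\label{polar}
Let $u\in\Psi(X)$. If $u\in K$, then $\langle S(u,v),\rho\rangle=0$ for all $v\in\Psi(X)$ and all cut-offs $\rho$. Conversely, if this holds for all $v=\eps^k[x^\nu f^{\lambda+m-n}]$ and all cut-offs with $0\leq\rho\leq1$, then $u\in K$.
\end{prop}

\parag{Proof} For $u'\in\Psi^0$ the distribution $S(u',v)$ is supported by $\{0\}$, and $\partial_i\rho$ vanishes near $0$. This gives the first assertion.

For the converse, put $v_k:=\eps^k[f^{\lambda+m-n}]$. These sections generate $\Psi$ over $\D$, by fact 1. A test function with values in $[0,1]$ and with small support near a point $y\neq0$ is a difference of two cut-offs with values in $[0,1]$. So the $S(u,v_k)$ vanish on a punctured neighborhood of $0$. By Theorem \ref{duality} and fact 2, $u\in\Psi^0$. By fact 4 and the first assertion, we may assume that all $x_iu$ vanish. Then $S(u,v_k)$ is supported by $\{0\}$ and vanishes on every $\rho\,x^{\nu'}\bar x^\nu$. So it is zero for each $k$, and $u=0$.\fin

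The next lemma gives the value of $h$ in Theorem \ref{A}, and the additional order needed when $\alpha=1$ (compare \cite{B84b}).

\begin{lemma}\label{hodge}
If $v\in\Psi(X)$ is killed by $x_1,\dots,x_{n+1}$, then $v$ is a finite sum $\sum_{k\geq\eta}\eps^k[g_kf^{\lambda+m-n}]$ with $g_k\in\OO(X)$.
\end{lemma}

\parag{Proof} Put $\sigma:=\lambda+m$. The direct image of $\OO$ by the graph of $f$ is the union of the sheaves
$$\mathcal B_j:=\sum_{k=0}^j\OO\,\sigma(\sigma-1)\cdots(\sigma-k+1)f^{\sigma-k}.$$
Let $V$ be the Kashiwara--Malgrange filtration of $\OO[1/f,\sigma]f^\sigma$, indexed so that $\sigma+\alpha'$ is nilpotent on $\mathrm{gr}_V^{\alpha'}$. Localization at $\eps=0$ kills $\mathrm{gr}_V^{\alpha'}$ for $\alpha'\neq\alpha$. So it transforms $V^\alpha$ into $\M$ and $V^{>\alpha}$ into $\LL$, and $\Psi=\mathrm{gr}_V^\alpha$.

View $\bigoplus_{0<\alpha'\leq1}\mathrm{gr}^{\alpha'}_V$ as a right module by means of $dx$, and let $F_j$ be induced by $\mathcal B_{j+n}$. By M.~Saito \cite{Sa88,Sa90}, this filtered module underlies a mixed Hodge module $\psi$, whose dual is $\psi(n)$. Let $i$ be the inclusion of the origin. As $i_*H^0i^*\psi$ is a quotient of $\psi$, we have $F_{-n-1}H^0i^*\psi=0$. By duality, the Hodge structure $H:=H^0i^!\psi=(H^0i^*\psi)^\vee(-n)$ satisfies $F_0H=H$. Now $i_*H$ is the biggest sub-object of $\psi$ supported by $\{0\}$, and $H$ is the space of sections killed by the coordinates. So $v$ lies in $F_0$, hence in the image of $\OO[\eps]f^{\sigma-n}$. With Theorem B this gives the formula, with $k\geq0$.

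Let $\alpha=1$. Evaluation at $\lambda=-\beta$ maps $\LL$ into $\OO$, and $v$ vanishes outside $0$. So $g_0f^{-n-1}$ is holomorphic outside $0$, hence everywhere since $n\geq1$. Then $g_0f^{\lambda+m-n}\in\OO f^{\lambda+\beta}\subset\LL$, and the term $k=0$ may be omitted.\fin

\subsection{Proofs of the main results}

For $\omega=g\,dx$ and $p\geq1$ put
$$u:=[gf^\lambda],\qquad u_p:=\eps^{p-1+\eta}u .$$
The function $1/\Gamma$ vanishes to order $\eta$ at $-\beta$. So $F^{\omega,g'dx}_{h,\rho}$ has a pole of order $\geq p$ at $-\beta$ if and only if
\begin{equation}\label{crit}
\langle S(u_p,\eps^k[g'f^{\lambda-h}]),\rho\rangle\neq0\quad\text{for some }k\in\N .
\end{equation}
In particular, $\mu_\beta(\omega,\rho)\geq p$ if and only if $\langle S(u_p,v),\rho\rangle\neq0$ for some $v\in\Psi(X)$.

\parag{Proof of Theorem \ref{A}} The assertion on the roots of $B^p_{\F_\omega}$ is Lemma \ref{roots}. For the rest we may assume $p=d_\beta(\omega)$. By \eqref{coef}, $\kappa_{\gamma,0}(\eps^{p-1}u)\neq0$ for some absolute $\gamma$. So $\eps^{p-1}u$ is not zero in $T(\Psi)$, by Corollary \ref{factor}. Proposition \ref{exact} (i) gives $\phi:\Psi\to\D\delta$ with $\langle\phi(\eps^{p-1}u),1\rangle\neq0$. By Theorem \ref{duality}, $\phi=S(\cdot,v)$ for some $v\in\Psi(X)$. Each $\bar x_i$ kills $\D\delta$, so each $x_i$ kills $v$. With the notation of Lemma \ref{hodge}, for any cut-off $\rho$,
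$$0\neq\langle\phi(\eps^{p-1}u),\rho\rangle=\sum_{k\geq\eta}\langle S(u_p,\eps^{k-\eta}[g_kf^{\lambda+m-n}]),\rho\rangle .$$
So \eqref{crit} holds with $h=n-m$ and $g'$ one of the $g_k$. The Taylor series of $g'$ converges on $X$ with all its derivatives, so \eqref{crit} also holds for a monomial.\fin

\parag{Proof of Theorem \ref{B}} Suppose $u_p\in K$. Then $\mu_\beta(\omega,\rho)<p$ for all $\rho$, by Proposition \ref{polar}. Also $d_\beta(\omega,t)<p$ for all $t$, by \eqref{coef} and Corollary \ref{factor}, since $K$ is stable by $\eps$.

Suppose $u_p\notin K$. By Proposition \ref{polar}, \eqref{crit} holds with $h=n-m$, a monomial $g'$ and some $0\leq\rho\leq1$. By Theorem \ref{key}, some holomorphic function $C_{\beta,p-1+\eta}(\gamma,\cdot)$ is not identically zero. Outside its zero set we have $d_\beta(\omega,t)\geq p$. This proves the first part.

By the first part and Lemma \ref{periods}, there are only finitely many pairs $(\alpha,p)$ for which a pole of order $\geq p$ occurs in $-\alpha-\N$. For each of them let $-\beta$ be the biggest such pole, and remove from $\Theta$ the zero set just found. For the remaining $t$, this $\beta$ is the smallest element of $\alpha+\N$ with $d_\beta(\omega,t)\geq p$. For the other pairs there is no such element. Lemma \ref{roots} completes the proof.\fin

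\parag{Proof of Theorem \ref{Cst}} Put $M:=\D u_p$. We show that both conditions are equivalent to $u_p\notin\partial M(X)$.

Suppose $u_p=\sum\partial_iP_iu_p$ with $P_i\in\D(X)$. Let $P_i^*$ be the transpose of $P_i$ and let $\rho$ be a cut-off. Then $\rho':=\rho+\sum P_i^*\partial_i\rho$ is again a cut-off, and for all $v$
$$\langle S(u_p,v),\rho'\rangle=\Big\langle S\Big(u_p-\sum\partial_iP_iu_p,\,v\Big),\rho\Big\rangle=0 .$$
So $\mu_\beta(\omega,\rho')<p$. Moreover, by Proposition \ref{constant}, if $\kappa_{\gamma,t}(u_p)$ is constant then it is zero. By \eqref{coef}, both conditions fail.

Suppose $u_p\notin\partial M(X)$. By Proposition \ref{exact} (i) there is $\phi:M\to\D\delta$ such that the linear form $\chi:=\langle\phi(\cdot),1\rangle$ does not vanish on $u_p$. By Theorem \ref{duality}, $\phi=S(\cdot,v)$ with $v\in\Psi(X)$. So $\langle S(u_p,v),\rho\rangle=\chi(u_p)\neq0$ for every $\rho$, which is the first condition.

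The restrictions of the $\kappa_{\gamma,0}$ to $M(X)$ form a finite dimensional space of linear forms. By Propositions \ref{derham} and \ref{exact} (ii), their common kernel lies in $\partial M(X)$, hence in $\ker\chi$. So $\chi=\kappa_{\gamma,0}$ on $M(X)$ for some $\gamma$. By Proposition \ref{constant}, $\kappa_{\gamma,t}(u_p)=\chi(u_p)$ for all $t$. This is the second condition.\fin

\parag{Proof of Theorem \ref{H}} The shift $\lambda\mapsto\lambda+1$ identifies the modules $\Psi$ attached to the various $\beta\in\alpha+\N$. By Theorem \ref{duality} and facts 1 and 2, $H(\alpha,1)$ is equivalent to $\eps^\eta\Psi(X)\subset\Psi^0$.

Assume this inclusion and put $d:=d_\beta(\omega)$. By \eqref{coef} and Proposition \ref{derham} with $Z=\emptyset$, we have $\eps^du\in\partial\Psi(X)$. So $u_{d+1}\in K$, and $\mu_\beta(\omega,\rho)\leq d$. Theorem \ref{A} gives the equality, and Lemma \ref{roots} gives the last assertion of the theorem.

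Conversely, assume the equality, and take $\beta=\alpha+n$, so that $[f^\lambda]$ generates $\Psi$ over $\D[\eps]$. The $g\in\OO(X)$ with $d_\beta(g\,dx)=0$ form a subspace of finite codimension. So it contains, for each $i$, a non zero polynomial $P_i(x_i)$. By the equality and Proposition \ref{polar}, $P_i(x_i)\,\eps^\eta[f^\lambda]\in K\subset\Psi^0$. Hence $\eps^\eta\Psi$ has finite support in $X$, and fact 2 concludes the proof.\fin

\parag{Remark} The last argument also applies to $d_\beta(\cdot,t)$ for a fixed $t$. So, when $H(\alpha,1)$ fails, no single $t$ gives the right maximum of Theorem \ref{B} for all $\omega$. The boundary has to be generic with respect to $\omega$.

\section{Examples}

\parag{Example 1} Let $n\geq2$, $f:=(x_1\cdots x_n)^2+x_{n+1}^3$ and $\omega:=dx$. Euler's relation gives $a\omega=\frac56b\omega$ in $H_0^{n+1}$, so $\F_\omega$ has nilpotent order at most $1$. We show that nevertheless $F^{\omega,\omega}_{0,\rho}$ has a pole of order $n$ at $-5/6$, for every $\rho$.

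Put $y:=x_1\cdots x_n$ and $z:=x_{n+1}$. Up to a positive constant, the integral of $|f|^{2\lambda}$ on the unit polydisc is the integral of $|y^2+z^3|^{2\lambda}\,\big|\log|y|\big|^{n-1}$ on the unit bidisc. Write $(y,z)=(\tau^3y',\tau^2z')$ with $(y',z')$ on the boundary of the bidisc. The integrals in $(y',z')$ converge for $\lambda>-1$. So, as $\lambda$ decreases to $-5/6$, the whole integral is comparable to
$$\int_0^1\tau^{12\lambda+9}|\log\tau|^{n-1}d\tau=\frac{(n-1)!}{(12\lambda+10)^n}.$$
At any other singular point, $f$ has the same form with fewer than $n$ factors in the product, so the pole there has order less than $n$. Hence $(\lambda+5/6)^n|f|^{2\lambda}$ tends to a non zero multiple of $\delta$, which proves the assertion.

Thus the converse part of Barlet's theorem does not extend with $\F_\omega$, even for poles which occur for every $\rho$. By Theorem \ref{Cst}, some relative period contains $s^{-1/6}(\log s)^{n-1}$ with a non zero constant coefficient.

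The logarithm can be seen by hand for the simpler function $f=(x_1x_2)^2$. A path across the annulus $x_1x_2=\sqrt s$ joins a point of $Z_t$ near one axis to a point of $Z_t$ near the other. The integral of $dx/df=\pm dx_1/(2\sqrt s\,x_1)$ along it is $\pm\frac14s^{-1/2}\log s+O(s^{-1/2})$.

\parag{Example 2} Let $f:=x_1^2+x_2^3$ on $\C^3$ and $\omega:=dx$. Here $\F_\omega=0$, as the Milnor fiber has no homology in degree $2$. For $\rho\geq0$ the function $F^{\omega,\omega}_{0,\rho}$ has a pole at $-5/6$, where the integral begins to diverge. For the cut-off $\partial_3(x_3\rho)$, all the integrals \eqref{F} vanish, by an integration by parts. So the conditions in Theorems \ref{B} and \ref{Cst} are different.

\parag{Example 3} Let $f:=x_1^d+\dots+x_{n+1}^d$ with $d\geq n+2$, and let $\omega:=f^k(x_1\cdots x_{n+1})^{d-2}dx$ with $k\in\N$. The class of $\omega$ is not zero in the Brieskorn module. So, by homogeneity, $d_\beta(\omega)=1$ for $\beta=k+(n+1)(d-1)/d$. Here $m=n+k$.

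The polar parts at $-\beta$ do not depend on $\rho$, so we may take $\rho$ radial. Suppose that \eqref{F} is not zero for $\omega'=x^\nu dx$. Multiplying each variable by a $d$-th root of unity, we find $\nu_i\equiv d-2$ modulo $d$, so $|\nu|\geq(n+1)(d-2)$. The action of the unit circle gives $kd+(n+1)(d-2)=|\nu|-hd$. Hence $h\geq-k=n-m$. So no smaller $h$ produces a pole at $-\beta$.

\end{document}
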